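\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{exa}{Example}
\newtheorem{corm}{Corollary}
\newtheorem{ther}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sgn}{\mathrm{sgn}}
\title{Gr\"obner bases for tensor trains and invariants of acyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

A tensor train is a tensor whose entries are products of matrices, with one
matrix for each index \cite{ose}. The tensor trains of a given format form an
affine variety. As a set, it is defined by the vanishing of minors of certain
flattenings of the tensor \cite{nis,ose}. The same is true if the indices are
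arranged along a tree instead of a line.

For tensors of order two these are the classical determinantal varieties, and
the minors form a Gr\"obner basis of their ideals over any field \cite{stu}.
For order three one gets the double determinantal varieties. In this case the
Gr\"obner basis property was conjectured by Li and proved in \cite{fk,il}; see
also \cite{cds}. The defining ideals of trains of arbitrary order are discussed
in \cite{bfhp}. As far as we know, the Gr\"obner basis question has remained
open from order four on.

If the tree is a star, one gets the subspace, or Tucker, varieties. Landsberg
and Weyman \cite{lw} proved that in characteristic zero the minors generate
their ideals; compare \cite{dk} for models on other trees. These arguments use
complete reducibility and do not apply in positive characteristic.

Let us fix the notation. Let $\mathcal T$ be a finite tree. Attach a positive
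integer $n_v$ to each vertex $v$ and a positive integer $r_e$ to each edge $e$.
Consider the generic tensor with one index $j_v\in\{1,\ldots,n_v\}$ for each
vertex. Deleting an edge $e$ divides the indices into two groups. Taking one
group as the row index and the other as the column index, we obtain a matrix,
the {\it flattening} at $e$. The {\it flattening minors} of the format
$(\mathcal T,{\bf n},{\bf r})$ are the minors of size $r_e+1$ of the flattening
at $e$, for all edges $e$. Tensor trains are the case where $\mathcal T$ is a
path.

\begin{prob}
For which trees do the flattening minors of all formats generate prime ideals
in every characteristic? For which trees do they form Gr\"obner bases?
\end{prob}

We answer both questions. The positive part is best stated for quivers. Let $Q$
be a finite quiver without oriented cycles, with a distinguished source $s$ and
a distinguished sink $t\neq s$. Assume that every vertex lies on a path from
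$s$ to $t$. The vertices other than $s,t$ are called {\it inner}. Denote by
$\Pa(u,v)$ the set of paths from $u$ to $v$. The arrows of a path are written
in the order in which they are traversed. For a commutative ring $k$ put
$$S_k=k[x_P\mid P\in\Pa(s,t)].$$
Each inner vertex $v$ gives a matrix
$$X_v=(x_{\alpha\beta})_{\alpha\in\Pa(s,v),\ \beta\in\Pa(v,t)}.$$
Its entries are distinct variables, because a path visits $v$ at most once.
Fix a positive integer $r_v$ for each inner vertex. Let $I(Q,{\bf r})$ be the
ideal generated by the minors of size $r_v+1$ of all the matrices $X_v$.

Put $r_s=r_t=1$. For an algebraically closed field $K$, let $R(Q,{\bf r})$ be
the space of representations of $Q$ of dimension ${\bf r}$. The group
$G({\bf r})=\prod_{v\ {\rm inner}}GL(r_v)$ acts on it by change of bases. The
product of the matrices along a path from $s$ to $t$ is a scalar, and it is
invariant. Sending $x_P$ to this scalar we get a homomorphism
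$$\Phi:S_K\rightarrow K[R(Q,{\bf r})]^{G({\bf r})}.$$

\begin{exa}
Let $Q$ have the vertices $s=0,1,\ldots,l=t$ and $n_i$ arrows from $i-1$ to
$i$. The variables $x_P$ are the entries of the generic
$n_1\times\ldots\times n_l$ tensor, and $X_1,\ldots,X_{l-1}$ are its
flattenings along a path. Thus $I(Q,{\bf r})$ is generated by the flattening
minors of a tensor train format.
\end{exa}

\begin{exa}
Take a quiver whose arrows all go from a set of vertices $U$ to a disjoint set
$W$. Add some arrows from $s$ to each vertex of $U$ and from each vertex of $W$
to $t$. Then $I(Q,{\bf r})$ is a bipartite determinantal ideal of \cite{il}.
Here all paths from $s$ to $t$ have length three.
\end{exa}

\begin{teo}
There are orderings of the rows and columns of the matrices $X_v$ and a
monomial order, all independent of ${\bf r}$, with the following properties.
\begin{enumerate}
\item The leading monomial of any minor of any $X_v$ is the product of its
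antidiagonal entries. Over every field, the minors of size $r_v+1$ of the
matrices $X_v$ form a Gr\"obner basis of $I(Q,{\bf r})$. The monomials
divisible by none of their leading monomials form a basis of
$S_k/I(Q,{\bf r})$ over every commutative ring $k$.
\item For an algebraically closed field $K$, the map $\Phi$ induces an
isomorphism of $S_K/I(Q,{\bf r})$ onto $K[R(Q,{\bf r})]^{G({\bf r})}$. This
ring is a normal Cohen--Macaulay domain, and it is strongly $F$-regular if
$\mathrm{char}\,K>0$. The quotient of $S_K$ by the initial ideal is
Cohen--Macaulay too.
\end{enumerate}
\end{teo}

The new statement here is the first one. The generators of the invariants of
quivers in any characteristic are due to Donkin \cite{don}. The fact that the
minors generate the kernel of $\Phi$ can also be extracted from the general
description of the relations, given by Domokos \cite{dom} in characteristic
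zero and by Zubkov \cite{zub1} in any characteristic. We do not use that
description.

The situation changes as soon as the tree branches. Let $X,Y,Z$ be generic
$d\times d$ matrices, $d\geq3$, regarded as the slices of a $d\times d\times3$
tensor. Let $J_d$ be the ideal generated by
\begin{itemize}
\item the $d\times d$ minors of the $d\times3d$ matrix $(X\mid Y\mid Z)$;
\item the $d\times d$ minors of the $3d\times d$ matrix obtained by stacking
$X,Y,Z$;
\item the $3\times3$ minors of the $3\times d^2$ matrix whose rows list the
entries of $X,Y,Z$.
\end{itemize}
Its zero set is the subspace variety with ranks $(d-1,d-1,2)$. Let $X'$ be $X$
without its first row and column. Denote by $y_{1*}$ and $y_{*1}$ the first row
and the first column of $Y$ without the entry $y_{11}$, and similarly for $Z$.
Put
$$f_d=\det\begin{pmatrix}0&z_{1*}\\ y_{*1}&X'\end{pmatrix}-
\det\begin{pmatrix}0&y_{1*}\\ z_{*1}&X'\end{pmatrix}.$$

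\begin{teo}
Let $p$ be a prime dividing both $d$ and $\binom d2$. Over any field of
characteristic $p$, the polynomial $f_d$ lies in the radical of $J_d$ but not
in $J_d$. Over such a field, and also over any field of characteristic zero,
the minors listed above are not a Gr\"obner basis for any monomial order.
\end{teo}

One can take $d=p$ for odd $p$ and $d=4$ for $p=2$. So the theorem of Landsberg
and Weyman fails in every positive characteristic. Together, the two theorems
solve Problem 1.

\begin{corm}
Let $\mathcal T$ be a finite tree and $K$ a field. The following are
equivalent.
\begin{enumerate}
\item $\mathcal T$ is a path.
\item For all ${\bf n},{\bf r}$, the flattening minors form a Gr\"obner basis
over $K$ for some monomial order.
\end{enumerate}
If $\mathrm{char}\,K>0$, they are also equivalent to the following.
\begin{enumerate}
\item[3.] For all ${\bf n},{\bf r}$, the flattening minors generate a prime
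ideal over $K$.
\end{enumerate}
\end{corm}

We prove Theorem 1 by counting standard monomials. For a single matrix this is
Sturmfels' method, based on the Robinson--Schensted--Knuth correspondence
\cite{stu}. The idea of reading multiplicities of irreducible modules from a
set of standard monomials that is closed under crystal operators appears in the
work of Price, Stelzer and Yong \cite{psy}. What we add is one monomial order
that suits all the matrices $X_v$ at once, and for which the crystal operators
of a vertex are also crystal operators of the earlier vertices. The geometric
consequences come from the theory of modules with good filtration.

\section{Preliminaries}

\subsection{Standard monomials}

Let $F$ be a finite set of polynomials in $\Z[x]=\Z[x_1,\ldots,x_m]$. Fix a
monomial order and assume that all leading coefficients are $\pm1$. A monomial
is {\it standard} if it is not divisible by the leading monomial of any member
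of $F$. By the division algorithm, the standard monomials span $k[x]/(F)$ for
any commutative ring $k$. Over a field, $F$ is a Gr\"obner basis exactly when
they are linearly independent in this quotient.

\begin{lm}
\begin{enumerate}
\item If $F$ is a Gr\"obner basis over some field of characteristic zero, then
the standard monomials form a basis of $k[x]/(F)$ for every commutative ring
$k$.
\item If $F$ is a Gr\"obner basis over a field $K$ and its leading monomials
are squarefree, then $F$ generates a radical ideal of $K[x]$.
\end{enumerate}
\end{lm}

Proof. A linear relation among the standard monomials in $\Z[x]/(F)$ gives one
over the field of characteristic zero, so it is trivial. Hence they form a
$\Z$-basis, and we can tensor with $k$.

For the second statement, let $g\neq0$ be a $K$-linear combination of standard
monomials with $g^n\in(F)$. The $n$-th power of the leading monomial of $g$ is
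divisible by a squarefree leading monomial from $F$. Then so is the leading
monomial of $g$ itself, a contradiction.

\subsection{Words and crystal operators}

Consider words in the ordered alphabet $\{1,\ldots,n\}$. Fix $j<n$. Regard each
letter $j+1$ as an opening bracket and each letter $j$ as a closing bracket,
ignore the other letters, and match the brackets in the usual way. The operator
$e_j$ changes the leftmost unmatched $j+1$ into $j$. The operator $f_j$ changes
the rightmost unmatched $j$ into $j+1$. If there is no such letter, the
operator is undefined on the word. The position that is changed depends only on
the subword formed by the letters $j,j+1$.

These operators divide the words into connected components, which we call
{\it classes}. Denote by $h(w)$ the largest length of a strictly decreasing
subword of $w$.

\begin{ther}(see \cite{llt})
Two words are in the same class if and only if they have the same recording
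tableau under row insertion. Let $\lambda$ be the shape of this tableau. Then:
\begin{enumerate}
\item all words of the class have the same descent set $\{i\mid w_i>w_{i+1}\}$;
\item $h(w)$ is the number of rows of $\lambda$ for each word $w$ of the class;
\item the sum of $z_{w_1}z_{w_2}\cdots$ over the class is the Schur polynomial
$s_\lambda(z_1,\ldots,z_n)$.
\end{enumerate}
\end{ther}

We also need the following form of the tensor product rule. A {\it factor} of a
word is a subword occupying consecutive positions.

\begin{lm}
Let $w'$ be a factor of $w$. If $e_j$ or $f_j$, applied to $w$, changes a letter
of $w'$, then the same operator is defined on $w'$ and changes the same letter.
\end{lm}

Proof. Two brackets are matched exactly when the first is opening, the second
is closing, and the brackets between them are balanced. So two letters of $w'$
are matched in $w'$ if and only if they are matched in $w$.

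Let $c$ be the leftmost unmatched opening bracket of $w$, and assume that it
lies in $w'$. It is unmatched in $w'$. Suppose that an opening bracket $c'$ of
$w'$, to the left of $c$, is also unmatched in $w'$. By the choice of $c$, the
bracket $c'$ is matched in $w$, necessarily with a letter to the right of $w'$.
Then $c$ lies between two matched brackets, so it is matched in $w$. This is a
contradiction. The case of $f_j$ is symmetric.

\subsection{Determinantal ideals in characteristic zero}

Let $X$ be a generic matrix with $n$ columns, and let $GL(n)$ act on $\Q[X]$ by
column operations. We choose the action so that the entries of each row span
the natural module. The irreducible polynomial $GL(n)$-modules are indexed by
the partitions $\lambda$ with at most $n$ rows. Their characters are the Schur
polynomials, which are linearly independent.

\begin{ther}(\cite{dep})
The ideal of $\Q[X]$ generated by the minors of size $r+1$ is the sum of the
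isotypic components of those $\lambda$ that have more than $r$ rows.
\end{ther}

The statement remains true after adjoining further variables on which $GL(n)$
acts trivially.

\subsection{Good filtrations and invariants of quivers}

Here $K$ is algebraically closed. A module over a connected reductive group has
a {\it good filtration} if it has an ascending exhaustive filtration whose
quotients are induced from characters of a Borel subgroup.

The algebra $K[R(Q,{\bf r})]$ is the tensor product, over the arrows
$u\rightarrow v$, of the symmetric algebras of the spaces
$K^{r_u}\otimes(K^{r_v})^*$. Each factor has a good filtration as a
$G({\bf r})$-module by the Cauchy formula of \cite{abw}. Tensor products
preserve this property \cite{mat}. So $K[R(Q,{\bf r})]$ has a good filtration;
see \cite{don} and \cite[Section 2.1]{zub2} for this argument.

\begin{ther}(\cite{don})
For any finite quiver and any dimension vector, the invariants of the product
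of the general linear groups at all vertices are generated by the coefficients
of the characteristic polynomials of the products of matrices along oriented
cycles.
\end{ther}

\begin{ther}(\cite{has})
Let $G$ be a connected reductive group in positive characteristic and $W$ a
finite-dimensional $G$-module. If $K[W]$ has a good filtration, then $K[W]^G$
is strongly $F$-regular. In particular, it is normal and Cohen--Macaulay.
\end{ther}

\section{Auxiliary computations}

\subsection{A monomial order}

Number the arrows of $Q$ by $1,\ldots,N$, and identify each arrow with its
number. Put $\varepsilon=1/(N+1)$. For a path $P=a_1\ldots a_l$ define
$$\rho(P)=\sum_{i=1}^{l}\varepsilon^{l-i}a_i,\qquad
\kappa(P)=\sum_{i=1}^{l}\varepsilon^{i}a_i,\qquad
\omega(P)=\sum_{1\leq i<j\leq l}\varepsilon^{j-i}a_ia_j.$$
Splitting the last sum according to the positions of $i$ and $j$, we get
\begin{equation}
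\omega(\alpha\beta)=\omega(\alpha)+\omega(\beta)+\rho(\alpha)\kappa(\beta).
\end{equation}

We order the rows $\alpha$ of each $X_v$ by the values $\rho(\alpha)$, and the
columns $\beta$ by the values $\kappa(\beta)$. These values are expansions in
base $N+1$ with nonzero digits. So the columns are ordered lexicographically,
reading a path from its beginning. The rows are ordered lexicographically,
reading a path from its end. In a lexicographic order, the strings with a given
initial segment form an interval. This proves the following.

\begin{lm}
Let $u\neq v$ be inner vertices and $\gamma\in\Pa(u,v)$.
\begin{enumerate}
\item The paths $\alpha\gamma$, $\alpha\in\Pa(s,u)$, are consecutive rows of
$X_v$. They are ordered in the same way as the rows $\alpha$ of $X_u$.
\item The paths $\gamma\beta$, $\beta\in\Pa(v,t)$, are consecutive columns of
$X_u$. They are ordered in the same way as the columns $\beta$ of $X_v$.
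\end{enumerate}
\end{lm}

Give the variable $x_P$ the weight $\omega(P)$. We compare monomials first by
degree. Among monomials of equal degree, the one of {\it smaller} total weight
is the larger. Remaining ties are broken by any fixed monomial order. The
result is a monomial order.

\begin{lm}
The leading monomial of any minor of any $X_v$ is the product of its
antidiagonal entries.
\end{lm}

Proof. Let the minor have the rows $\alpha_1<\ldots<\alpha_q$ and the columns
$\beta_1<\ldots<\beta_q$. By (1), the weight of the term of a permutation $\pi$
is a constant plus $\sum_i\rho(\alpha_i)\kappa(\beta_{\pi(i)})$. Both sequences
$\rho(\alpha_i)$ and $\kappa(\beta_i)$ are strictly increasing. By the
rearrangement inequality, the sum is minimal only for the permutation that
reverses the order.

\subsection{Crystal operators on monomials}

Let $v$ be an inner vertex and $m$ a monomial. For each row $\alpha$ of $X_v$,
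write down the columns $\beta$ in weakly increasing order, each as many times
as $x_{\alpha\beta}$ occurs in $m$. Concatenate these segments in increasing
order of $\alpha$. We obtain a word $w_v(m)$ in the ordered alphabet
$\Pa(v,t)$. Put $h_v(m)=h(w_v(m))$.

A strictly decreasing subword takes at most one letter from each segment. So it
corresponds to an antidiagonal of a submatrix of $X_v$. By Lemma 2.2, the
monomial $m$ is divisible by the leading monomial of a minor of $X_v$ of size
$r_v+1$ if and only if $h_v(m)>r_v$.

Fix the lengths of the segments and the part of $m$ formed by the variables
outside $X_v$. Then $m\mapsto w_v(m)$ is a bijection onto the set of words that
are weakly increasing on each segment. By Theorem 1.1(1), this set is a union
of classes. So the operators $e_j,f_j$ can be transferred to monomials. We call
them the {\it $v$-operators}, and we call their connected components the
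{\it $v$-classes}. A $v$-operator replaces one factor $x_{\alpha\beta}$ of $m$
by $x_{\alpha\beta'}$, where $\beta,\beta'$ are adjacent columns of $X_v$. By
Theorem 1.1(2), it preserves $h_v$.

\begin{pr}
Let $u\neq v$ be inner vertices such that there is no path from $v$ to $u$.
Then the $v$-operators preserve $h_u$.
\end{pr}

Proof. Let $m'$ be obtained from $m$ by a $v$-operator, which replaces
$x_{\alpha\beta}$ by $x_{\alpha\beta'}$. The paths $\beta,\beta'$ do not visit
$u$. If $\alpha$ does not visit $u$ either, then $w_u(m')=w_u(m)$ and there is
nothing to prove.

Otherwise $\alpha=\alpha_0\gamma$, where $\alpha_0\in\Pa(s,u)$ and
$\gamma\in\Pa(u,v)$. Let $w'$ be the part of $w_v(m)$ contributed by the rows
that end in $\gamma$. By Lemma 2.1(1), it is a factor of $w_v(m)$, and its
segments come in the order of the rows of $X_u$. It contains the changed
letter. By Lemma 1.2, our operator applied to $w'$ alone changes the same
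letter.

Now take the subword of $w_u(m)$ formed by the letters that begin with
$\gamma$, and delete $\gamma$ from each of these letters. By both parts of
Lemma 2.1 the result is exactly $w'$, with the same division into segments. By
Lemma 2.1(2), the columns $\gamma\beta$ and $\gamma\beta'$ of $X_u$ are
adjacent, and they are in the same order as $\beta$ and $\beta'$. Consider the
$u$-operator that changes $\gamma\beta$ into $\gamma\beta'$. Its action depends
only on the subword formed by these two letters. Hence it is defined on $m$ and
changes a letter in the segment of the row $\alpha_0$. In other words, it
replaces $x_{\alpha_0\gamma\beta}$ by $x_{\alpha_0\gamma\beta'}$, and so takes
$m$ to $m'$. Therefore $h_u(m')=h_u(m)$.

\section{Proof of Theorem 1}

We first impose the rank conditions one vertex at a time, working over $\Q$,
and then pass to an arbitrary ring by Lemma 1.1. After that we compare the
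quotient with the algebra of invariants.

\subsection{Counting standard monomials}

For a set $C$ of inner vertices, let $I_C\subseteq S_\Q$ be the ideal generated
by the minors of size $r_v+1$ of the matrices $X_v$, $v\in C$. Let $B_C$ be the
set of monomials $m$ with $h_v(m)\leq r_v$ for all $v\in C$. These are the
standard monomials for the chosen generators of $I_C$.

\begin{pr}
The set $B_C$ is a basis of $S_\Q/I_C$.
\end{pr}

Proof. We use induction on $|C|$, the case $C=\emptyset$ being trivial. The set
$B_C$ spans the quotient. So it suffices to show that, for each $d$, the number
of monomials of degree $d$ in $B_C$ equals $\dim(S_\Q/I_C)_d$.

Since $Q$ has no oriented cycles, there is a vertex $v\in C$ from which no
other vertex of $C$ can be reached. Put $C'=C\setminus\{v\}$ and
$n=|\Pa(v,t)|$. Let $GL(n)$ act on $S_\Q$ by column operations on $X_v$, fixing
the variables outside $X_v$.

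Let $u\in C'$. No path from $s$ to $u$ visits $v$. So the columns of $X_u$ that
do not visit $v$ are fixed by $GL(n)$. The other columns fall into blocks
$\{\gamma\beta\mid\beta\in\Pa(v,t)\}$, one for each $\gamma\in\Pa(u,v)$. The
group acts on each block by column operations. Hence $I_{C'}$ is stable under
$GL(n)$, and
$$M=(S_\Q/I_{C'})_d$$
is a finite-dimensional polynomial $GL(n)$-module. Let $c_\lambda$ be the
multiplicity in $M$ of the irreducible module indexed by $\lambda$, and let
$\ell(\lambda)$ be the number of rows of $\lambda$. By Theorem 1.2 and complete
reducibility, $(S_\Q/I_C)_d$ is the quotient of $M$ by the isotypic components
with $\ell(\lambda)>r_v$. Thus
\begin{equation}
\dim(S_\Q/I_C)_d=\sum_{\ell(\lambda)\leq r_v}c_\lambda\,s_\lambda(1,\ldots,1).
\end{equation}

By induction, the monomials of degree $d$ in $B_{C'}$ form a basis of $M$. Each
of them is a weight vector for the diagonal torus, and its weight is the
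content of its word $w_v$. By Proposition 2.1 this basis is a union of
$v$-classes. By Theorem 1.1(3), a class of shape $\lambda$ contributes
$s_\lambda$ to the character of $M$. The Schur polynomials are linearly
independent, so the basis contains exactly $c_\lambda$ classes of shape
$\lambda$.

Each such class has $s_\lambda(1,\ldots,1)$ elements. By Theorem 1.1(2), it is
contained in $B_C$ if $\ell(\lambda)\leq r_v$, and it is disjoint from $B_C$
otherwise. So the right hand side of (2) is the number of monomials of degree
$d$ in $B_C$. The proposition is proved.

\medskip

Take for $C$ the set of all inner vertices. Proposition 3.1, Lemma 2.2 and
Lemma 1.1(1) give the first part of Theorem 1.

\subsection{Comparison with the algebra of invariants}

Let $K$ be algebraically closed. The antidiagonal monomials are squarefree, so
$I(Q,{\bf r})$ is radical by Lemma 1.1(2). The next lemma is the usual
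realization argument, as in \cite{nis,ose}.

\begin{lm}
The zero set of $I(Q,{\bf r})$ is the image of the map
$R(Q,{\bf r})\rightarrow K^{\Pa(s,t)}$ given by the products along paths.
\end{lm}

Proof. At a point of the image, the matrix $X_v$ factors through $K^{r_v}$. So
its rank is at most $r_v$.

Conversely, let $\xi=(\xi_P)$ be a point of the zero set. For any vertex $v$
and any $\alpha\in\Pa(s,v)$ put
$\xi^\alpha=(\xi_{\alpha\beta})_\beta\in K^{\Pa(v,t)}$. Let $U_v$ be the span
of these vectors. Then $\dim U_v\leq r_v$ for inner $v$, while $U_s=K\xi$ and
$U_t\subseteq K$. For an arrow $a:u\rightarrow v$, the linear map
$$K^{\Pa(u,t)}\rightarrow K^{\Pa(v,t)},\qquad\eta\mapsto(\eta_{a\beta})_\beta,$$
takes $\xi^\alpha$ to $\xi^{\alpha a}$. So it maps $U_u$ into $U_v$, and the
composite of these maps along $P\in\Pa(s,t)$ takes $\xi$ to $\xi_P$. For each
inner $v$, embed $U_v$ in $K^{r_v}$ and extend the maps by zero on a
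complement. At the two ends use the map $K\rightarrow U_s$, $1\mapsto\xi$, and
the inclusion $U_t\subseteq K$. This gives a representation of dimension
${\bf r}$ whose image is $\xi$.

\medskip

By the Nullstellensatz, $I(Q,{\bf r})=\ker\Phi$. In particular, this ideal is
prime. It is then prime over any field, as one sees by passing to the algebraic
closure.

To prove that $\Phi$ is surjective, glue $s$ and $t$ into one vertex of
dimension one. The representation space does not change. The group becomes
$K^*\times G({\bf r})$. It is generated by $G({\bf r})$ and the common scalars,
which act trivially, so the invariants do not change either. Every oriented
cycle of the new quiver passes through the glued vertex. Up to its starting
point, it is a concatenation $P_1\ldots P_q$ of paths from $s$ to $t$. The
corresponding matrix has rank at most one, and its trace is
$\Phi(x_{P_1}\cdots x_{P_q})$. Surjectivity now follows from Theorem 1.3.

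The algebra of invariants of a connected group in a polynomial ring is a normal
domain. In positive characteristic our algebra is strongly $F$-regular and
Cohen--Macaulay by Theorem 1.4, since $K[R(Q,{\bf r})]$ has a good filtration.
In characteristic zero it is Cohen--Macaulay by the theorem of Hochster and
Roberts \cite{hr} on invariants of linearly reductive groups.

Finally, Conca and Varbaro \cite{cv} proved that if a homogeneous ideal has a
squarefree initial ideal, then the two quotient rings have the same depth. They
also have the same dimension. So the quotient by the initial ideal is
Cohen--Macaulay. Theorem 1 is proved.

\begin{rem}
Consider the simplicial complex whose faces are the subsets of $\Pa(s,t)$ that
contain no antidiagonal of length $r_v+1$ of any $X_v$. By Theorem 1 it is
Cohen--Macaulay, hence pure. The dimension of $S_K/I(Q,{\bf r})$ is the
cardinality of a maximal face, and its degree is the number of maximal faces.
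This gives a combinatorial formula for the degree of every tensor train
variety.
\end{rem}

\section{Proof of Theorem 2}

The ring $\Z[X,Y,Z]$ is graded by the degrees in each row index, in each column
index and in each of the three matrices. The generators of $J_d$ are
homogeneous. We work in the multidegree $\Delta$ that has degree one in each
row and in each column, and degrees $d-2,1,1$ in $X,Y,Z$ respectively. This
component has the basis
$$\langle\sigma;i,j\rangle=\sgn(\sigma)\,y_{i,\sigma(i)}\,z_{j,\sigma(j)}
\prod_{l\neq i,j}x_{l,\sigma(l)},\qquad\sigma\in S_d,\ i\neq j.$$
Put $[\sigma;i,j]=\langle\sigma;i,j\rangle-\langle\sigma;j,i\rangle$ for
$i\neq j$, and $[\sigma;i,i]=0$. Expanding the two determinants in the
definition of $f_d$, we get
\begin{equation}
f_d=\sum_{\sigma\in S_d}[\sigma;\sigma^{-1}(1),1].
\end{equation}

\begin{lm}
Over any commutative ring, the component of $J_d$ of multidegree $\Delta$ is
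spanned by the elements
$$a(k,l)=\sum_\sigma\langle\sigma;\sigma^{-1}(k),\sigma^{-1}(l)\rangle,\qquad
b(i,j)=\sum_\sigma\langle\sigma;i,j\rangle,$$
$$c(\sigma;i,j,l)=[\sigma;i,j]+[\sigma;j,l]+[\sigma;l,i],$$
where the indices in each element are distinct.
\end{lm}

Proof. The component is spanned by the products of a generating minor and a
monomial that have multidegree $\Delta$.

A minor of $(X\mid Y\mid Z)$ already has degree $d$. It has multidegree
$\Delta$ if and only if it uses the $k$-th column of $Y$, the $l$-th column of
$Z$ for some $l\neq k$, and the columns of $X$ with the remaining numbers. Up
to sign it is then $a(k,l)$. In the same way the stacked matrix gives the
elements $b(i,j)$.

A $3\times3$ minor of the third kind has degree one in each of $X,Y,Z$. So it
has to be multiplied by $d-3$ entries of $X$. These entries and the three
positions of the minor must together form the graph of a permutation $\sigma$.
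If the positions of the minor lie in the rows $i,j,l$, then the product is
$\pm c(\sigma;i,j,l)$.

\begin{lm}
Over $\Z$ we have $d\cdot f_d\in J_d$. Over any field, $f_d$ lies in the
radical of $J_d$.
\end{lm}

Proof. By Lemma 4.1, for all $i,j,l$, distinct or not,
$$[\sigma;i,j]\equiv[\sigma;i,l]+[\sigma;l,j]\pmod{J_d}.$$
Take $i=\sigma^{-1}(1)$ and $j=1$, and sum over all $l$ and all $\sigma$. In the
first summand on the right, write $l=\sigma^{-1}(k)$. By (3) we obtain
$$d\cdot f_d\equiv\sum_{k\neq1}\bigl(a(1,k)-a(k,1)\bigr)+
\sum_{l\neq1}\bigl(b(l,1)-b(1,l)\bigr)\equiv0\pmod{J_d}.$$

Let $T_0$ be a generic $(d-1)\times(d-1)\times2$ tensor, and let $g_1,g_2,g_3$
be generic matrices of sizes $d\times(d-1)$, $d\times(d-1)$ and $3\times2$.
Substituting the tensor $(g_1\otimes g_2\otimes g_3)T_0$ for $(X,Y,Z)$ defines a
homomorphism $\psi$ from $\Z[X,Y,Z]$ to a polynomial ring over $\Z$. It
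annihilates $J_d$. Hence $d\cdot\psi(f_d)=0$, and so $\psi(f_d)=0$.

Over an algebraically closed field, a tensor in the zero set of $J_d$ lies in a
tensor product of three subspaces of dimensions $d-1,d-1,2$. So it is a
specialization of $(g_1\otimes g_2\otimes g_3)T_0$, and $f_d$ vanishes on it.
The Nullstellensatz completes the proof.

\begin{lm}
If the characteristic of a field $K$ is a prime dividing $d$ and $\binom d2$,
then $f_d\notin J_d$ over $K$.
\end{lm}

Proof. We construct a linear form that vanishes on the elements of Lemma 4.1
but not on $f_d$. Let $H\subseteq S_d$ be the subgroup generated by a cycle of
length $d$. For each two-element subset $\{k,l\}$ of $\{1,\ldots,d\}$ choose one
permutation taking $\{1,2\}$ to $\{k,l\}$. Let $D$ be the set of these
$\binom d2$ permutations. Put
$$\mu(\sigma,i)=\begin{cases}1,&\sigma\in H,\ i=1,\\0,&\text{otherwise},
\end{cases}\qquad
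\nu(\sigma,\{i,j\})=\begin{cases}1,&\sigma\in D,\ \{i,j\}=\{1,2\},\\
0,&\text{otherwise}.\end{cases}$$
Define a linear form on the component of multidegree $\Delta$ by
$$\phi(\langle\sigma;i,j\rangle)=\mu(\sigma,i)-\nu(\sigma,\{i,j\}).$$

We have $\phi([\sigma;i,j])=\mu(\sigma,i)-\mu(\sigma,j)$ for all $i,j$. So
$\phi$ vanishes on every $c(\sigma;i,j,l)$.

Next, $\sum_\sigma\mu(\sigma,i)$ is $0$ or $d$, and
$\sum_\sigma\nu(\sigma,\{i,j\})$ is $0$ or $\binom d2$. All these numbers are
zero in $K$. So $\phi(b(i,j))=0$.

Exactly one element of $H$ takes $1$ to $k$, and exactly one element of $D$
takes $\{1,2\}$ to $\{k,l\}$. So $\phi(a(k,l))=1-1=0$.

On the other hand, (3) gives
$$\phi(f_d)=\sum_\sigma\mu(\sigma,\sigma^{-1}(1))-\sum_\sigma\mu(\sigma,1)
=1-d=1.$$
The lemma is proved.

\medskip

Lemmas 4.2 and 4.3 give the first assertion of Theorem 2. For any monomial
order, the leading monomials of our minors are squarefree and the leading
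coefficients are $\pm1$. If the minors were a Gr\"obner basis in characteristic
$p$, then $J_d$ would be radical by Lemma 1.1(2), which it is not. If they were
a Gr\"obner basis in characteristic zero, then $\Z[X,Y,Z]/J_d$ would be a free
abelian group by Lemma 1.1(1). But the class of $f_d$ in this group is
annihilated by $d$, and it is nonzero by Lemma 4.3. Theorem 2 is proved.

\medskip

Proof of Corollary 1. If $\mathcal T$ is a path, then conditions 2 and 3 hold
by Example 1, Theorem 1 and the primality established in Section 3.2.

Suppose that $\mathcal T$ is not a path. Then some vertex $v$ has three distinct
neighbours $u_1,u_2,u_3$. Take $d=p$ if $K$ has odd characteristic $p$, and
$d=4$ otherwise. Put $n_{u_1}=n_{u_2}=d$ and $n_{u_3}=3$, and put $n_u=1$ for
all other vertices. Give the edges $vu_1,vu_2,vu_3$ the ranks $d-1,d-1,2$, and
give all other edges the rank one. Deleting one of these other edges leaves
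$u_1,u_2,u_3$ in the same component. So its flattening has a single row or a
single column, and it contributes no minors. The flattening minors of this
format are therefore exactly the generators of $J_d$. By Theorem 2, condition 2
fails, and so does condition 3 if $\mathrm{char}\,K>0$.

\begin{rem}
Theorem 2 exhibits one missing equation. We do not know a full set of
generators for the ideal of a subspace variety in positive characteristic. Nor
do we know the complete list of ranks for which the minors suffice in a given
characteristic.
\end{rem}

\end{document}
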